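\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\addtocounter{section}{-1}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\conn}[1]{\stackrel{\geqslant #1}{\longleftrightarrow}}

\title{\large\textbf{A SHORT PROOF OF THE 0-1 LAW\\
FOR THE MASSIVE GAUSSIAN FREE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodriguez showed that, at every level below the threshold $h_{**}$, the level set of the massive Gaussian free field crosses a large annulus with probability polynomially close to $1$. We give a short, self-contained proof. It takes place entirely on $\Z^d$, and it quotes no influence theorem and no renormalization result. Their place is taken by a H\"older inequality for Gaussian vectors and by the splitting of two independent white noises off the field.
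\end{abstract}

\section{Introduction}

The level sets of Gaussian fields form a classical family of dependent percolation models, see \cite{MS83}, \cite{BLM87}, \cite{RS13}. For the massive free field, Rodriguez \cite{Ro17} proved that annulus crossing probabilities pass abruptly from $0$ to $1$ at a single level, with polynomial error bounds. Since then, subcritical sharpness has been established for many dependent models, see \cite{DRT19}, \cite{DGRS23}, \cite{Mu24}. It implies that crossing probabilities tend to $1$ in the percolating phase, but does not by itself provide a rate. Rates can be drawn from the finer theory of the supercritical phase, developed in \cite{DGRS23} for the massless field and in \cite{DERST26} for Bernoulli percolation, at the price of substantial further work. To our knowledge, the argument of \cite{Ro17} has remained the most direct route to the polynomial bound. The purpose of this note is to give a simpler one.

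\bigskip

Let $d\geq 3$ and $\theta\in(0,1)$, and let $Q$ be the transition matrix of simple random walk on $\Z^d$. The free field with mass $\theta$ is the centered Gaussian field $\varphi=(\varphi_x)_{x\in\Z^d}$ with covariance
\begin{equation}\label{eq:g}
g=\sum_{n\geq0}(1-\theta)^nQ^n=\big(\mathrm{Id}-(1-\theta)Q\big)^{-1}.
\end{equation}
We write $B_L$ and $S_L$ for the $\ell^\infty$-ball and sphere of radius $L$ about the origin, and $U\conn{h}U'$ if some nearest-neighbor path in $\{x:\varphi_x\geq h\}$ joins $U$ to $U'$. Set
\begin{align}
p_{\theta,L}(h)&=\P[B_L\conn{h}S_{2L}],\\
h_{**}(\theta)&=\inf\big\{h\in\R:\ \lim_{L\to\infty}L^\alpha p_{\theta,L}(h)=0\text{ for some }\alpha>0\big\}.\label{eq:h**}
\end{align}
The result to be proved is the main theorem of \cite{Ro17}.

\begin{thm}\label{T:main} $(d\geq3,\ \theta\in(0,1))$

\smallskip\noindent
For every $h<h_{**}(\theta)$ there are $\varepsilon(\theta,h)>0$ and $C_0(\theta,h)\geq1$ such that
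\begin{equation}\label{eq:main}
p_{\theta,L}(h)\geq1-C_0L^{-\varepsilon},\quad\text{for all }L\geq1.
\end{equation}
\end{thm}

In \cite{Ro17}, the level set is shown to satisfy the FKG lattice condition. This gives access to the influence theorem of Graham and Grimmett \cite{GG06}, which rests in turn on \cite{KKL88} and \cite{BKKKL92}. That theorem is applied to a symmetric event on a torus, and the outcome is brought back to $\Z^d$ by the square-root trick and a comparison of boundary conditions. The initial estimate below $h_{**}$ is obtained by adapting the multi-scale schemes of \cite{RS13} and \cite{PR15}.

We keep the general plan of bounding the derivative in $h$ from below by influences, but use none of these ingredients. The main step is the following inequality. If $V$ is the variance of the indicator of an event depending on the level set in a finite region, and $I_y$ is the probability that $y$ is pivotal for it, then
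\begin{equation}\label{eq:intro}
V\exp\Big(-\frac1V\sum_yI_y\Big)\leq\frac1\theta\sum_yI_y^{1+\theta/8}.
\end{equation}
To see this, we average the indicator over a white-noise component of $\varphi$ and estimate the variance of the result in two ways. The Poincar\'e inequality and a Gaussian H\"older inequality bound it by the right-hand side of \eqref{eq:intro}. A second white noise and Jensen's inequality show that it is at least the left-hand side. The same H\"older inequality gives the initial estimate below $h_{**}$ by a one-scale Peierls argument. Finally, a pigeonhole argument produces an annulus whose crossing event barely changes under a unit translation. Its influences are then small, and this replaces the torus.

Several of these ideas have earlier sources. The two-sided estimate of a smoothed variance is the scheme of Kahn, Kalai and Linial \cite{KKL88}. Gaussian hypercontractivity was applied to sharp thresholds of level sets in \cite{Ri19} and \cite{MRV23}. Splitting a multiple of the identity off a quadratic form, so as to obtain a conditional product measure, is a standard device, see e.g.\ \cite{BB19}. Our use of translations is a variant of the averaging trick of \cite{BKS03}; see also \cite{DEP23}. Influence inequalities for other dependent measures, under Dobrushin-type conditions, are proved in \cite{CCZ26}.

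\bigskip

Section~\ref{S:prelim} contains notation and the two Gaussian inequalities. Section~\ref{S:russo} gives the initial estimate and relates pivotal probabilities to the derivative in $h$. We prove \eqref{eq:intro} in Section~\ref{S:inf} and Theorem~\ref{T:main} in Section~\ref{S:cross}. Constants may depend on $d$ and $\theta$ without mention. The value of $C$ can change between occurrences, whereas numbered constants are fixed.

\section{Notation and Gaussian preliminaries}\label{S:prelim}

We denote by $B(x,r)$ and $S(x,r)$ the translates of $B_r$ and $S_r$ by $x$, and by $\|\cdot\|$ the Euclidean norm. Only three properties of the field will be used. It is stationary; its covariance satisfies
\begin{equation}\label{eq:sum}
g(x,y)\geq0,\qquad\sum_yg(x,y)=\theta^{-1};
\end{equation}
and, for every finitely supported $v:\Z^d\to\R$,
\begin{equation}\label{eq:spec}
\tfrac12\|v\|^2\leq\Var\langle v,\varphi\rangle\leq\theta^{-1}\|v\|^2.
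\end{equation}
All three follow from \eqref{eq:g}, the last because the spectrum of $Q$ lies in $[-1,1]$.

Let $K\subset\Z^d$ be finite, $A\subset\{0,1\}^K$ and $h\in\R$. We put $\omega=(1\{\varphi_y\geq h\})_{y\in K}$ and $A^h=\{\omega\in A\}$. The event $\Piv_y$ occurs if flipping $\omega_y$ changes $1_A(\omega)$; it is empty for $y\notin K$. For $y\in\Z^d$ we define
\begin{equation}
I_y=I_y(A^h)=\P[\Piv_y],\qquad J_y=J_y(A^h)=\E[1_{A^h}\,\varphi_y].
\end{equation}

We recall the Gaussian Poincar\'e inequality (see \cite{BLM13}, Theorem 3.20). If $X$ is a Gaussian vector with covariance at most $\theta^{-1}\mathrm{Id}$ and $G$ is smooth with bounded gradient, then
\begin{equation}\label{eq:poincare}
\Var G(X)\leq\theta^{-1}\,\E\big[\|\nabla G(X)\|^2\big].
\end{equation}
The second inequality we need is a special case of Theorem 1(i) of Chen, Dafnis and Paouris \cite{CDP15}. It is a form of the Brascamp--Lieb inequality, and it extends both Gaussian hypercontractivity and the decoupling inequality of \cite{KLS82}. We include a proof, modeled on Neveu's proof of hypercontractivity \cite{Ne76}.

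\begin{lem}\label{L:holder} $(\kappa\geq1)$

\smallskip\noindent
Let $X_1,\dots,X_k$ be jointly Gaussian centered vectors, each non-degenerate, such that
\begin{equation}\label{eq:hyp}
\Var\Big(\sum_i\langle v_i,X_i\rangle\Big)\leq\kappa\sum_i\Var\langle v_i,X_i\rangle,\quad\text{for all vectors }v_1,\dots,v_k.
\end{equation}
Then $\P[X_i\in E_i\text{ for all }i]\leq\prod_i\P[X_i\in E_i]^{1/\kappa}$ for all Borel sets $E_1,\dots,E_k$.
\end{lem}

\begin{proof}
Let $W=(W^1,\dots,W^k)$ be a Brownian motion which at time $1$ has the law of $(X_1,\dots,X_k)$. For $\eta>0$, put $M^i_t=\eta+\P[W^i_1\in E_i\,|\,W_s,\,s\leq t]$. For $t<1$ this martingale is a smooth positive function of $(t,W^i_t)$, so $dM^i=M^i\langle v_i,dW^i\rangle$ for an adapted process $v_i$. By It\^o's formula, $R=\prod_i(M^i)^{1/\kappa}$ has drift $R/(2\kappa^2)$ times the left-hand side of \eqref{eq:hyp} minus its right-hand side, both evaluated at the current values of the $v_i$. Hence $R$ is a bounded supermartingale and $\E[R_1]\leq R_0$. Now let $\eta\downarrow0$.
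\end{proof}

\section{A finite-size criterion and a Margulis--Russo-type bound}\label{S:russo}

Our first result says that below $h_{**}$, crossings have a probability bounded away from zero at every scale. It stands in for Theorem 2.1 of \cite{Ro17}.

\begin{proposition}\label{P:seed} $(h<h_{**},\ r\geq1)$
\begin{equation}
\P[B_r\conn{h}S_{5r}]\geq\gamma:=(4d)^{-2\cdot11^d/\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that this fails for some $h$ and $r$. The event $D_z=\{B(z,r)\conn{h}S(z,5r)\}$ depends only on the field in $B(z,5r)$. By \eqref{eq:spec}, the restrictions of $\varphi$ to disjoint boxes satisfy \eqref{eq:hyp} with $\kappa=2/\theta$. Among any $n$ distinct points $z_1,\dots,z_n$ of $r\Z^d$, at least $n/11^d$ are congruent modulo $11r\Z^d$, and their boxes are disjoint. Lemma~\ref{L:holder} therefore gives
\[
\P[D_{z_1}\cap\dots\cap D_{z_n}]\leq\gamma^{\theta n/(2\cdot11^d)}=(4d)^{-n}.
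\]
Let $L>10r$ and $n=\lfloor L/r\rfloor$, and consider a path from $B_L$ to $S_{2L}$ in $\{\varphi\geq h\}$. Round all coordinates down to multiples of $r$, and erase repetitions and loops. This yields a self-avoiding path in the lattice $r\Z^d$. It starts in $B_{2L}$ and its endpoints are more than $L-2r$ apart, so it has at least $n$ vertices. For each of its vertices $z$, the original path visits $B(z,r)$ and is too long to stay in $B(z,5r)$, so $D_z$ occurs. There are at most $(5L)^d(2d)^n$ choices for the first $n$ vertices. Thus $p_{\theta,L}(h)\leq(5L)^d\,2^{-\lfloor L/r\rfloor}$, and $h\geq h_{**}$ by \eqref{eq:h**}.
\end{proof}

Next we compare pivotal probabilities with the derivative in $h$. The comparison passes through the covariances $J_y$, as does the corresponding step in \cite{Ro17}.

\begin{proposition}\label{P:russo} $(M>0,\ |h|\leq M,\ K\text{ finite},\ A\subset\{0,1\}^K\text{ increasing})$

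\smallskip\noindent
The map $h\mapsto\P[A^h]$ is smooth. With $c_1=\E[(\varphi_0-M)_+]>0$, one has
\begin{equation}\label{eq:russo}
\sum_{y\in\Z^d}J_y=-\frac1\theta\,\frac{d\,\P[A^h]}{dh},\qquad\text{and}\qquad J_y\geq c_1I_y\geq0\ \text{ for all }y\in\Z^d.
\end{equation}
\end{proposition}

\begin{proof}
For $v\in\R^K$, let $H(v)$ be the probability that $A^h$ occurs for the field $\varphi+v$. This function is smooth by \eqref{eq:spec}, and $-d\,\P[A^h]/dh=\sum_{x\in K}\partial_xH(0)$. Tilting $\P$ by $e^{t\varphi_y}$ shifts the field by $t\,g(y,\cdot)$, that is,
\[
\E\big[1_{A^h}\,e^{t\varphi_y-t^2g(y,y)/2}\big]=H(t\,g(y,\cdot)).
\]
Differentiation at $t=0$ gives $J_y=\sum_{x\in K}g(y,x)\,\partial_xH(0)$. Summing over $y$ with \eqref{eq:sum} proves the identity.

Now fix $y$. Let $f=1_A(\omega)$, and let $f^+$ and $f^-$ be the values of $f$ when $\omega_y$ is set to $1$ and to $0$. Then $f^-\leq f\leq f^+$ and $I_y=\E[f^+-f^-]$. The field $\varphi-\varphi_y\,g(y,\cdot)/g(y,y)$ is independent of $\varphi_y$, and $g\geq0$, so $\E[f^\pm\,|\,\varphi_y]$ are non-decreasing functions of $\varphi_y$. Put $\alpha=\E[(\varphi_y-h)_+]$ and $\beta=\E[(h-\varphi_y)_+]$, so that $\alpha,\beta\geq c_1$ and $\beta-\alpha=h$. Since non-decreasing functions of one real variable are positively correlated,
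\begin{align*}
J_y&=\E[f^+(\varphi_y-h)_+]-\E[f^-(h-\varphi_y)_+]+h\,\E[f]\\
&\geq\alpha\,\E[f^+]-\beta\,\E[f^-]+(\beta-\alpha)\,\E[f]
=\alpha\,\E[f^+-f]+\beta\,\E[f-f^-]\geq c_1I_y.\qedhere
\end{align*}
\end{proof}

\section{An influence inequality for level sets}\label{S:inf}

We now prove \eqref{eq:intro}. The event need not be increasing, and the level is arbitrary.

\begin{proposition}\label{P:inf} $(h\in\R,\ K\text{ finite},\ A\subset\{0,1\}^K)$

\smallskip\noindent
If $V=\Var(1_{A^h})>0$ and $I=\sum_yI_y$, then
\begin{equation}\label{eq:inf}
Ve^{-I/V}\leq\theta^{-1}\sum_yI_y^{1+\theta/8}.
\end{equation}
\end{proposition}

\begin{proof}
By the lower bound in \eqref{eq:spec}, we may realize the field on $K$ as
\[
\varphi=\psi+\tfrac12Z',\qquad\psi=\chi+\tfrac12Z,
\]
where $\chi,Z,Z'$ are independent centered Gaussian vectors with covariances $g-\frac12\mathrm{Id}$, $\mathrm{Id}$ and $\mathrm{Id}$. With $\Phi$ the standard normal distribution function, set
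\[
u_y=\E[\omega_y\,|\,\psi]=\Phi(2(\psi_y-h)),\qquad m_y=\E[\omega_y\,|\,\chi]=\E[u_y\,|\,\chi].
\]
Let $F$ be the multilinear polynomial on $\R^K$ that equals $1_A$ on $\{0,1\}^K$. Note that $|\partial_yF(\omega)|=1_{\Piv_y}$. We show that $\Var F(u)$ lies between the two sides of \eqref{eq:inf}.

\medskip\noindent\textit{Upper bound.}
Given $\psi$, the $\omega_y$ are independent with means $u_y$. Hence $\partial_yF(u)=\E[\partial_yF(\omega)\,|\,\psi]$. As $0\leq2\Phi'\leq1$, the Poincar\'e inequality \eqref{eq:poincare} for $\psi$ yields
\begin{equation}\label{eq:up}
\Var F(u)\leq\theta^{-1}\sum_y\E\big[\P[\Piv_y\,|\,\psi]^2\big].
\end{equation}
Let $\varphi'=\psi+\frac12Z''$, with $Z''$ an independent copy of $Z'$. The $y$-th term of the sum is the probability that $\Piv_y$ occurs for both $\varphi$ and $\varphi'$. By \eqref{eq:spec},
\[
\Var\langle v,\psi\rangle=\Var\langle v,\varphi\rangle-\tfrac14\|v\|^2\leq(1-\theta/4)\Var\langle v,\varphi\rangle.
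\]
Moreover, twice the covariance of $\langle v,\varphi\rangle$ and $\langle v',\varphi'\rangle$ is at most $\Var\langle v,\psi\rangle+\Var\langle v',\psi\rangle$. So the pair $(\varphi,\varphi')$ satisfies \eqref{eq:hyp} with $\kappa=2-\theta/4$. By Lemma~\ref{L:holder}, the $y$-th term in \eqref{eq:up} is at most $I_y^{2/\kappa}\leq I_y^{1+\theta/8}$.

\medskip\noindent\textit{Lower bound.}
Given $\chi$, each of the vectors $\omega$ and $u$ has independent coordinates with means $m_y$. We first compare their conditional variances
\[
a_y=\Var(\omega_y\,|\,\chi)=m_y(1-m_y)\in(0,\tfrac14],\qquad b_y=\Var(u_y\,|\,\chi).
\]
We have $\omega_y=1\{N\geq t\}$, where $N=(Z_y+Z'_y)/\sqrt2$ is standard normal and $t=\sqrt2(h-\chi_y)$. With all expectations conditional on $\chi$, the Cauchy--Schwarz inequality gives
\[
\sqrt{b_y}\geq\E[u_yZ_y]=\E[\omega_yZ_y]=\frac{\E[\omega_yN]}{\sqrt2}
=\frac{a_y}{\sqrt2}\Big(\E[N\,|\,N\geq t]-\E[N\,|\,N<t]\Big)\geq\frac{a_y}{\sqrt\pi}.
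\]
The last step holds because the two conditional means have opposite signs, and one of them has modulus at least $\E|N|=\sqrt{2/\pi}$. Consequently $\lambda_y=\log(a_y/b_y)$ satisfies
\begin{equation}\label{eq:lambda}
a_y\lambda_y\leq a_y\log(\pi/a_y)\leq\tfrac14\log(4\pi)<1.
\end{equation}

Write $\partial_S=\prod_{y\in S}\partial_y$ for $S\subset K$. The terms of the Taylor expansion
\[
F(\xi)=\sum_{S\subset K}\partial_SF(m)\prod_{y\in S}(\xi_y-m_y)
\]
are orthogonal given $\chi$, both for $\xi=\omega$ and for $\xi=u$. Define $\lambda_S=\sum_{y\in S}\lambda_y$ and
\[
w_\emptyset=\big(F(m)-\P[A^h]\big)^2,\qquad w_S=(\partial_SF(m))^2\prod_{y\in S}a_y\quad\text{for }S\neq\emptyset.
\]
Since $F(\omega)$ and $F(u)$ both have mean $\P[A^h]$, orthogonality gives
\begin{equation}\label{eq:parseval}
V=\E\sum_Sw_S,\qquad\Var F(u)=\E\sum_Sw_S\,e^{-\lambda_S}.
\end{equation}
The same expansion for $\partial_yF$ shows that $\sum_{S\ni y}w_S=a_y\,\E[(\partial_yF(\omega))^2\,|\,\chi]=a_y\,\P[\Piv_y\,|\,\chi]$. Thus, by \eqref{eq:lambda},
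\[
\E\sum_Sw_S\lambda_S=\sum_y\E\big[a_y\lambda_y\,\P[\Piv_y\,|\,\chi]\big]\leq I.
\]
By \eqref{eq:parseval}, the weights $w_S/V$ define a probability measure on pairs $(\chi,S)$. Under it, $\lambda_S$ has mean at most $I/V$, and $e^{-\lambda_S}$ has mean $\Var F(u)/V$. Jensen's inequality gives $\Var F(u)\geq Ve^{-I/V}$.
\end{proof}

\section{Crossing probabilities below $h_{**}$}\label{S:cross}

It remains to apply Proposition~\ref{P:inf} to a well-chosen annulus at a well-chosen level.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $h<h_{**}$ and $\delta\in(0,1]$ with $h+\delta<h_{**}$. Let $c_1$ be the constant of Proposition~\ref{P:russo} for $M=|h|+1$, and put
\begin{equation}\label{eq:eps}
C_1=\frac{3}{c_1\theta\gamma},\qquad\varepsilon=\frac{\theta\delta}{64(1+C_1)}\ \ (\leq\delta).
\end{equation}
Below, $C$ may depend on $h$, but not on $L$. Suppose that $L\geq4$ satisfies $1-p_{\theta,L}(h)\geq L^{-\varepsilon}$. We will show that this forces $L\leq L_0(\theta,h)$. Then \eqref{eq:main} follows with $C_0=(4\vee L_0)^\varepsilon$.

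\medskip\noindent\textit{Choice of the annulus and of the level.}
Let $n=\lfloor L/2\rfloor$. For $0\leq j\leq n$, consider the increasing events
\[
A_j^s=\{B_{L-j}\conn{s}S_{2L+j}\},\qquad\text{and set}\qquad q_j(s)=1-\P[A_j^s].
\]
The numbers $q_j(s)$ are non-decreasing in $j$ and in $s$. Our assumption on $L$, and Proposition~\ref{P:seed} with $r=L-n$ (note that $2L+n\leq5r$), give
\begin{equation}\label{eq:range}
L^{-\varepsilon}\leq q_j(s)\leq1-\gamma,\quad\text{for }0\leq j\leq n\text{ and }s\in[h,h+\delta].
\end{equation}
It follows that
\[
\int_h^{h+\delta}\frac{q_j'(s)}{q_j(s)}\,ds\leq\varepsilon\log L,\qquad\text{while}\qquad\sum_{j=1}^{n-1}\big(q_{j+1}(s)-q_{j-1}(s)\big)\leq2.
\]
Pick $(j,s)$ uniformly in $\{1,\dots,n-1\}\times[h,h+\delta]$. By Markov's inequality, each of the bounds
\begin{equation}\label{eq:good}
q_j'(s)\leq\frac{3\varepsilon}{\delta}\,q_j(s)\log L,\qquad q_{j+1}(s)-q_{j-1}(s)\leq\frac6{n-1}
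\end{equation}
fails with probability at most $1/3$. We fix a pair for which both hold, and let $I_y$, $J_y$, $I$ and $V$ refer to the event $A_j^s$.

\medskip\noindent\textit{The influences are small.}
Let $e$ be a coordinate unit vector, and let $A'=\{B(e,L-j)\conn{s}S(e,2L+j)\}$ be the translate of $A_j^s$ by $e$. Both events contain $A_{j+1}^s$ and are contained in $A_{j-1}^s$. By stationarity, $J_y=\E[1_{A'}\varphi_{y+e}]$. So the Cauchy--Schwarz inequality and \eqref{eq:good} give
\[
|J_{y+e}-J_y|=\big|\E[(1_{A_j^s}-1_{A'})\varphi_{y+e}]\big|\leq CL^{-1/2},\quad\text{for all }y\in\Z^d.
\]
By \eqref{eq:russo} and \eqref{eq:good}, the $J_y$ are non-negative and their sum is at most $3\theta^{-1}\log L$. Taking $k=\lceil L^{1/4}\rceil$, we obtain for every $y$
\begin{equation}\label{eq:small}
c_1I_y\leq J_y\leq\frac1k\sum_{i=0}^{k-1}J_{y+ie}+CkL^{-1/2}\leq CL^{-1/4}\log L.
\end{equation}

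\medskip\noindent\textit{Conclusion.}
By \eqref{eq:range}, $V\geq\gamma\,q_j(s)\geq\gamma L^{-\varepsilon}$. By \eqref{eq:russo} and \eqref{eq:good},
\[
I\leq\frac{q_j'(s)}{c_1\theta}\leq\frac{C_1\varepsilon}{\delta}\,V\log L\leq C\log L.
\]
Combining this with \eqref{eq:eps}, Proposition~\ref{P:inf} and \eqref{eq:small}, we find
\[
\gamma L^{-\theta/64}\leq\gamma L^{-\varepsilon-C_1\varepsilon/\delta}\leq Ve^{-I/V}
\leq\theta^{-1}I\,\max_yI_y^{\theta/8}\leq C(\log L)^2L^{-\theta/32}.
\]
This is possible only for $L\leq L_0(\theta,h)$, and the theorem is proved.
\end{proof}

\begin{remark}
1) By \eqref{eq:eps}, for $h$ in a bounded set the exponent $\varepsilon$ can be taken proportional to $(h_{**}-h)\wedge1$, as in the proof of \cite{Ro17}.

\medskip\noindent
2) The Markov property of the field was never used. Theorem~\ref{T:main} therefore holds for every centered stationary Gaussian field on $\Z^d$, $d\geq2$, whose covariance is non-negative and summable and whose spectral density is bounded away from $0$. Indeed, a large multiple of such a field satisfies \eqref{eq:sum} and \eqref{eq:spec} for some $\theta\in(0,1)$.
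\end{remark}

\end{document}
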